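\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\epsilon}

\title{A Short Proof that Hypercube Knapsack Can Be\\
Approximated in Linear Time and Dynamically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the hypercube knapsack problem, one packs a most profitable subset of $n$
given $d$-dimensional hypercubes into a larger hypercube. For constant $d$,
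Buchem, Deuker, and Wiese (SoCG 2024) found a $(1+\eps)$-approximation
algorithm with running time $O(n\log^2 n)+(\log n)^{O_{\eps,d}(1)}$, and a
dynamic version with polylogarithmic update and query times. Their proof starts
from the structure theorem of Jansen, Khan, Lira, and Sreenivas, refines it, and
finds the refined packing by indirect guessing.

We give a short proof of both results that assumes no structure theorem and
needs no indirect guessing. It also lowers the running time to
$O(n\log(1/\eps))+(\log n)^{O_{\eps,d}(1)}$ and the update time from
$O(\log^2 n)$ to $O(\log n)$.

There are two simplifications. First, we fix the most profitable items of an
optimal packing at the outset. We can then afford to lose a large constant
number of other items, and this makes the geometry easy. Second, we round the
input to $O_\eps(\log^2 n)$ item types, after which all boxes of the packing can
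be guessed directly.
\end{abstract}

\section{Introduction}

\textsc{Knapsack} asks for a most profitable set of items whose total size
respects a given capacity. A $(1+\eps)$-approximate solution can be found in
near-linear time, and it can be maintained in polylogarithmic time while items
arrive and leave~\cite{EMNSW}.

The \emph{$d$-dimensional hypercube knapsack problem} is a geometric version of
\textsc{Knapsack}. The input is an integer $N$ and a set $\I$ of $n$ items.
Item $i$ is a hypercube with side length (or \emph{size}) $s_i$ and profit
$p_i$. A solution places some of the items in $[0,N)^d$, axis-parallel and
without overlap. We write $\OPT$ for the largest total profit of a solution.

The problem is strongly NP-hard already for squares~\cite{Leung}. For squares,
Jansen and Solis-Oba~\cite{JS} found a PTAS, and Heydrich and Wiese~\cite{HW}
improved its running time to $f(\eps)n^{O(1)}$. Jansen, Khan, Lira, and
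Sreenivas~\cite{JKLS} obtained a PTAS for every constant $d$, with running time
$n^{O_{\eps,d}(1)}$. It rests on a structure theorem, which says that some
near-optimal packing consists of constantly many single items and constantly
many boxes that are easy to fill. Buchem, Deuker, and Wiese~\cite{BDW} reduced
the running time to $O(n\log^2n)+(\log n)^{O_{\eps,d}(1)}$ and made the
algorithm dynamic.

The proof of this last result has several layers. It takes the structure
theorem of~\cite{JKLS} as given. It transforms the boxes, by several inductions
on the dimension, into an \emph{easily guessable packing}. It then determines
the box sizes by the indirect guessing framework of~\cite{HW}, which runs binary
searches over approximate solutions of integer programs. Further arguments
remove the dependence of the running time on $\log N$.

\subsection{Our contribution}

We prove the hypercube theorems of~\cite{BDW} from scratch and with slightly
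better bounds. Theorem~\ref{thm:static} gives a deterministic
$(1+\eps)$-approximation algorithm with running time
$O(n\log(1/\eps))+(\log n)^{O_{\eps,d}(1)}$. Theorem~\ref{thm:dynamic} gives a
dynamic algorithm with worst-case update time $O(\log n)$ that answers the same
queries as the one in~\cite{BDW}.

None of the layers listed above is needed. In particular, we prove the structural
statement that we use, so the paper also contains a short proof of the PTAS
of~\cite{JKLS}. The only algorithmic tools that we cite are balanced search
trees, linear-time selection, and polynomial-time linear programming.

As in~\cite{BDW}, the exponent of $\log n$ is governed by the number of boxes.
Our bound on this number is a tower of exponentials, and we have not tried to
optimize it. The results of~\cite{BDW} for general rectangles are separate
theorems, which we do not treat.

\subsection{Techniques}

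\paragraph{The structure.}
In~\cite{JKLS}, the large items define a grid. Its cells are classified by a
hierarchy of thresholds and merged into collections. Elongated collections are
repacked by a strip packing algorithm for non-rectangular bases, and the whole
construction is repeated inside the collections that are short in all
directions.

We define the grid only once, and by profit instead of size. For any function
$F$, there is a bounded number $K$ such that we may keep the $K$ most profitable
items in place and lose any $F(K)$ of the others. We cut the knapsack along the
grid of these $K$ items until each piece is, in every direction, either uniform
or short compared to its largest item. If a piece is very long in some
direction, we sort its cross-sections into constantly many patterns. If it is
not, then it contains only constantly many large items, and we discard them.
Either way, the small items fit into the remaining space by a volume count. All
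assignments of items to boxes are fractional, and we round them once, at the end.

\paragraph{The algorithm.}
The obstacle to a fast algorithm is that a box is built from an exact item size,
for which there are $n$ candidates. Rounding sizes to powers of $1+\eps$ does not
work, since the packing may be tight. However, among items of equal profit we can
round the \emph{rank} of an item in the order by size. This leaves
$O_\eps(\log^2n)$ sizes, independently of $N$, and we try all of them.

\paragraph{Origin of the ideas.}
The two kinds of boxes, the grid, and the idea of removing a cheap strip to make
room for items that cross a facet come from~\cite{JS,JKLS}. Our treatment of long
pieces combines linear grouping~\cite{FL} with the slicing argument of Kenyon and
R\'emila~\cite{KR}, as do~\cite{Harren,JKLS}. The split into large, medium, and
small cubes is as in~\cite{BCKS}, and the shelf packing is due to Meir and
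Moser~\cite{MM}. Shifting arguments that pay for constantly many lost items are
standard; see, e.g.,~\cite{Galvez}. The rounding of ranks is a variant of the
\emph{oblivious linear grouping} of Eberle, Megow, N\"olke, Simon, and
Wiese~\cite{EMNSW}, and it uses profit classes as in~\cite{CK}. What we add is
the organization of the structural proof around the most profitable items, and
the observation that oblivious grouping makes indirect guessing unnecessary.

\subsection{Other related work}

Before~\cite{JKLS}, the best ratio for $d\ge3$ was Harren's
$1+2^{-d}+\eps$~\cite{Harren}. Bin packing of hypercubes has an asymptotic
PTAS~\cite{BCKS}, and the knapsack problem for spheres has a PTAS~\cite{Acharya}.
For rectangles, G\'alvez et al.~\cite{Galvez} achieve the ratio $17/9+\eps$ in
polynomial time. If rotations are allowed, Kar, Khan, and Wiese~\cite{KKW}
achieve $1.497+\eps$, and a PTAS for unit profits. In near-linear time,
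\cite{BDW} achieves $2+\eps$ without rotations and $17/9+\eps$ with rotations.

\section{Algorithms for $d$-dimensional hypercubes}\label{sec:main}

Fix $d$ and $\eps$, where $1/\eps\ge2$ is a power of two. A \emph{constant} is a
number computable from $d$ and $\eps$. We will obtain a profit of at least
$(1-(2d+10)\eps)\OPT$, which suffices after rescaling $\eps$. Sizes and profits
are positive integers, items with $s_i>N$ are ignored, and time bounds are stated
for $n\ge4$. We use the word RAM, so arithmetic on input numbers and finding
their leading bit take $O(1)$ time. All intervals and cuboids in the geometric
arguments are half-open. For a set $J$ of items, $p(J)$ and $\vol(J)$ denote its
total profit and volume.

Call a positive integer \emph{round} if only its leading $1+\log_2(1/\eps)$ bits
may be nonzero. Thus the round numbers in $[2^j,2^{j+1}]$ are the multiples of
$\max\{1,\eps2^j\}$. For a positive integer $x$, let $\lfloor x\rfloor_\eps$ and
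$\lceil x\rceil_\eps$ be the nearest round numbers below and above $x$. Both
differ from $x$ by at most $\eps x$. An interval $[a,b]$ contains
$O(\eps^{-1}\log(2b/a))$ round numbers.

We keep the items in one list, sorted by the \emph{rounded profit}
$\bar p_i:=\lfloor p_i\rfloor_\eps$, then by size, and then by identifier. The
list is stored in a balanced search tree with subtree sizes.

\begin{lemma}[{\cite[Section 14.1]{CLRS}}]\label{lem:tree}
In worst-case time $O(\log n)$ we can insert or delete an item, find the position
of a given key in the list, or find the item at a given position. We can report
$k$ consecutive items in time $O(\log n+k)$.
\end{lemma}

\subsection{Structured packing of hypercubes}

We use a variant of the boxes of~\cite{JKLS}.

\begin{definition}\label{def:box}
A \emph{box} $B$ is given by a \emph{size} $\sigma_B$, positive integers
$m_1(B),\dots,m_d(B)$, and one of the two kinds below. Its \emph{capacity} is
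$c(B):=\prod_k m_k(B)$. An item $i$ is \emph{admissible} for $B$ if
$s_i\le\sigma_B$.
\begin{itemize}
\item An \emph{$\N$-box} has side lengths $m_k(B)\sigma_B$. An admissible item
has \emph{weight} $w_{i,B}:=1$.
\item A \emph{$\V$-box} has side lengths $(m_k(B)+1)\sigma_B$. An admissible item
has \emph{weight} $w_{i,B}:=(s_i/\sigma_B)^d$.
\end{itemize}
\end{definition}

The next lemma is essentially in~\cite{MM}. Appendix~\ref{app} contains its
short proof.

\begin{lemma}\label{lem:fill}
Any set of admissible items of total weight at most $c(B)$ can be packed into
$B$. If the items are sorted by size, this takes linear time.
\end{lemma}

A \emph{fractional assignment} of a set of items to a set of boxes consists of
numbers $x_{i,B}\ge0$, one for each admissible pair, such that
$\sum_Bx_{i,B}\le1$ for each item and $\sum_iw_{i,B}x_{i,B}\le c(B)$ for each
box. We say that $i$ is assigned \emph{to extent} $\sum_Bx_{i,B}$. The profit of
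$x$ is $p(x):=\sum_{i,B}p_ix_{i,B}$. The goal of this subsection is the following
lemma.

\begin{lemma}[Near-optimal structured packing]\label{lem:structure}
There is a constant $C$ such that, for every instance with at most $n$ items,
there are a set $H$ of items, a set $\B$ of boxes, and a threshold $\tau$ with
the following properties.
\begin{enumerate}[i)]
\item $|H|\le C$, $|\B|\le C$, and $H$ and $\B$ fit into the knapsack together.
\item Each $\sigma_B$ is the size of an item, and each $m_k(B)$ is a round number
that is at most $n$.
\item $\tau$ is $0$ or the profit of an item, and $|\B|\,\tau\le\eps\,\OPT$.
\item The items outside $H$ with profit at most $\tau$ have a fractional
assignment $x$ to $\B$ such that $p(H)+p(x)\ge(1-(2d+4)\eps)\OPT$.
\end{enumerate}
\end{lemma}

For the next three lemmas, fix an integer $K\ge0$ and a packing of disjoint sets
$H$ and $J$ of items, where $|H|\le K$ and every item of $J$ has profit at most
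$\tau$. The items of $H$ will never move. Put
\[
g:=2K+1,\qquad \Lambda:=3dg^2/\eps .
\]
The hyperplanes through the facets of the items of $H$ divide the knapsack into a
grid with at most $g$ intervals in each direction. A cell of this grid is either
inside an item of $H$ or disjoint from all of them; in the latter case it is
\emph{free}. A \emph{block} is a cuboid $Q$ that is a union of cells, and $R(Q)$
is the union of its free cells.

Suppose that some items of $J$ are packed in $R(Q)$, and let $s$ be their largest
size. A direction is \emph{long} for $Q$ if the side of $Q$ in this direction
exceeds $\Lambda s$, and \emph{short} otherwise. We call $Q$ \emph{simple} if it
consists of a single grid interval in each long direction. A block that holds no
item of $J$ is also called simple.

\begin{lemma}\label{lem:cut}
After discarding items of $J$ with total profit at most $\eps\,p(J)$ and moving
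the others, we can partition the knapsack into simple blocks such that each
remaining item of $J$ lies in $R(Q)$ for one of these blocks $Q$.
\end{lemma}

\begin{proof}
Start with the whole knapsack as the only block, and let $h:=dg/\eps$. Suppose
that a block $Q$ is not simple, and let $s$ be the largest size in it. Then $Q$
has at least two grid intervals in some long direction $k$. One of them, say
$[\alpha,\beta)$, is longer than $\Lambda s/g=3hs$. So it contains $h$ windows of
length $2s$ that are at distance $s$ from each other. In direction $k$, each item
meets at most one window. Hence there is a window $[\gamma,\gamma+2s)$ such that
the items meeting it carry at most a $1/h$ fraction of the profit in $Q$. Discard
these items.

Consider the other items of $Q$ that meet the slab $\alpha\le x_k<\beta$. In
direction $k$, each of them lies in $[\alpha-s,\gamma)$ or in
$[\gamma+2s,\beta+s)$. Move the former by $+s$ and the latter by $-s$ in this
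direction. They now lie in $[\alpha,\gamma+s)$ and $[\gamma+s,\beta)$,
respectively. Thus they are inside the slab, and they are disjoint from each
other and from the items of $J$ that did not move. They also avoid $H$. Indeed,
each of them met the slab before the move, and the free part of the slab has the
same cross-section for all $x_k\in[\alpha,\beta)$.

Now no item of $Q$ crosses $x_k=\alpha$ or $x_k=\beta$. Cut $Q$ there into two or
three blocks and recurse on them. Each of these blocks has fewer grid intervals
in direction $k$ than $Q$, so the recursion has depth at most $dg$. Each level
loses at most $p(J)/h$, and the total loss is at most $\eps\,p(J)$.
\end{proof}

Next, consider a simple block $Q$ with a nonempty set $J_Q$ of items, whose
largest size is $s$. Write $R:=R(Q)$. Number the directions so that the sides of
$Q$ are $\ell_1\ge\dots\ge\ell_d\ge s$, and let $1,\dots,q$ be the long
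directions, where $0\le q\le d$. Since $Q$ is simple,
\[
R=Y\times A ,
\]
where $Y$ is a $q$-dimensional cuboid with sides $\ell_1,\dots,\ell_q$, and $A$
lies in a $(d-q)$-dimensional cube of side $\Lambda s$. (A $0$-dimensional factor
is a point of volume $1$.) The largest item projects to a cube of side $s$ in
$A$, and therefore
\begin{equation}\label{eq:fat}
\vol(Q)\le\Lambda^d\,\vol(R).
\end{equation}
We first deal with the items whose size is comparable to $s$.

\begin{lemma}\label{lem:large}
For each $\delta\in(0,1)$ there is an integer $M_\delta$, computable from
$\delta$, $K$, $\eps$, and $d$, such that $L:=\{i\in J_Q:s_i>\delta s\}$
satisfies at least one of the following.
\begin{enumerate}[a)]
\item $|L|\le M_\delta$.
\item We can place at most $M_\delta$ disjoint $\N$-boxes in $R$ and assign every
item of $L$ to them to extent at least $(1-\eps)^d$. Their sizes are sizes of
items of $L$, and their total volume is at most
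$(1-\eps)\vol(L)+\frac{\eps}{2}\vol(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b:=\lceil(\Lambda/\delta)^d\rceil$, $\rho:=2^{d+2}b/\eps$, and
$P:=(b+1)^\rho$. If $\ell_1\le4Ps/\eps$, then $|L|\le(4P/(\eps\delta))^d$ by
volume, and a) holds. So assume that
\begin{equation}\label{eq:long}
Ps<\eps\ell_1/4 .
\end{equation}
Since $P>\Lambda$, direction $1$ is long.

A \emph{slab} of thickness $t$ is the part of $R$ whose first coordinate lies in
an interval of length $t$. Given such a slab and a cube of side
$\sigma\le\min\{s,t\}$ in $A$, the part of the slab that projects to this cube
contains an $\N$-box of size $\sigma$ and capacity
$\lfloor t/\sigma\rfloor\prod_{k=2}^q\lfloor\ell_k/\sigma\rfloor$. We call this
box the \emph{column} over the cube.

\emph{Grouping.} Reserve a slab of thickness $\eps\ell_1/4$, and place in it the
column over the projection of the largest item. Let $u$ be its capacity. Each
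floor in the formula for $u$ loses at most a factor of $2$, so
$u\ge\eps\,\vol(Y)/(2^{d+2}s^q)$. By volume,
\[
|L|\le\frac{\vol(Y)(\Lambda s)^{d-q}}{(\delta s)^d}
\le\frac{b\,\vol(Y)}{s^q}\le\rho u .
\]
Sort $L$ by non-increasing size and split it into groups $L_0,\dots,L_r$ of $u$
items each, where the last group may be smaller. Then $r\le\rho$. We assign $L_0$
to the reserved column. For $j=1,\dots,r$, let $\sigma_j$ be the largest size in
$L_j$. In the given packing, shrink each item of $L_{j-1}$ to a cube of side
$\sigma_j$, which we call a \emph{$j$-slot}. There are exactly $u$ $j$-slots. All
slots are disjoint, they lie in $R$, and their total volume is at most $\vol(L)$.

\emph{Patterns.} The \emph{pattern} of a point $y\in Y$ is the vector
$\pi=(\pi_1,\dots,\pi_r)$, where $\pi_j$ is the number of $j$-slots that meet
$\{y\}\times A$. These slots project to disjoint cubes in $A$ with side larger
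than $\delta s$, so there are at most $b$ of them. Hence at most $P$ patterns
occur. Let $\lambda_\pi$ be the fraction of the volume of $Y$ that has pattern
$\pi$. Each $j$-slot projects to a subset of $Y$ of volume $\sigma_j^q$, so
\begin{equation}\label{eq:fubini}
\sum_\pi\lambda_\pi\pi_j\,\vol(Y)=u\,\sigma_j^q\qquad(j=1,\dots,r).
\end{equation}
Give each occurring pattern $\pi$ its own slab of thickness
$t_\pi:=(1-\eps)\lambda_\pi\ell_1+s$. By~\eqref{eq:long}, these slabs and the
reserved one have total thickness at most $(1-\eps)\ell_1+\eps\ell_1/2$, so they
can be chosen disjoint. For each $\pi$, pick one point $y$ with pattern $\pi$.
In the slab of $\pi$, place the column over the projection of each slot that
meets $\{y\}\times A$. Altogether we have placed at most $Pb+1$ disjoint columns.

\emph{Capacity.} We have
$\lfloor t_\pi/\sigma_j\rfloor\ge(1-\eps)\lambda_\pi\ell_1/\sigma_j$. For
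$2\le k\le q$ we have $\lfloor\ell_k/\sigma_j\rfloor\ge(1-\eps)\ell_k/\sigma_j$,
because $\ell_k/\sigma_j>\Lambda\ge1/\eps$. By~\eqref{eq:fubini}, the columns
that come from $j$-slots have total capacity at least
\[
\sum_\pi\pi_j\,(1-\eps)^q\lambda_\pi\frac{\vol(Y)}{\sigma_j^q}
=(1-\eps)^qu\ge(1-\eps)^d|L_j| .
\]
So we can assign each item of $L_j$ to extent $(1-\eps)^d$, by spreading it over
these columns in proportion to their capacities.

\emph{Volume.} The columns in the slab of $\pi$ have volume at most
$\frac{t_\pi}{\ell_1}\vol(Y)\sum_j\pi_j\sigma_j^{d-q}$, and
$\sum_j\pi_j\sigma_j^{d-q}\le\vol(A)$. We sum over $\pi$ and treat the two terms
of $t_\pi$ separately. By~\eqref{eq:fubini}, the first terms contribute
$(1-\eps)\sum_ju\sigma_j^d\le(1-\eps)\vol(L)$. By~\eqref{eq:long}, the second
terms contribute at most $\frac{Ps}{\ell_1}\vol(R)\le\frac\eps4\vol(R)$. The
reserved slab has volume $\frac\eps4\vol(R)$. Thus b) holds, and we can take for
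$M_\delta$ any integer that is at least $Pb+1$ and $(4P/(\eps\delta))^d$.
\end{proof}

The volume bound in b) leaves enough room for the small items.

\begin{lemma}\label{lem:block}
There is an integer $M\ge1$, computable from $K$, $\eps$, and $d$, with the
following property. We can place at most $M$ disjoint boxes in $R$, whose sizes
are sizes of items of $J_Q$, such that $J_Q$ has a fractional assignment to them
with profit at least $(1-\eps)^{d+1}p(J_Q)-M\tau$.
\end{lemma}

\begin{proof}
Define $\delta_0:=1/2$ and
\[
\delta_{j+1}:=\frac{\eps\,\delta_j}{4d\,\Lambda^d\,(g+2M_{\delta_j})^d}.
\]
For some $j\in\{0,\dots,1/\eps-1\}$, the items of $J_Q$ with size in
$(\delta_{j+1}s,\delta_js]$ have profit at most $\eps\,p(J_Q)$. Discard them, and
write $\delta:=\delta_j$ and $\delta':=\delta_{j+1}$. What remains is the set $L$
of items larger than $\delta s$ and the set $S$ of items of size at most
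$\delta's$.

Apply Lemma~\ref{lem:large}. In case a) we discard $L$, which costs at most
$M_\delta\tau$, and we place no $\N$-box. Otherwise we place the $\N$-boxes of
case b). In both cases, the part $R'$ of $R$ outside the $\N$-boxes satisfies
\[
\vol(R')\ge\vol(R)-(1-\eps)\vol(L)-\tfrac\eps2\vol(R)
\ge(1-\eps)\vol(S)+\tfrac\eps2\vol(R),
\]
since $\vol(L)+\vol(S)\le\vol(R)$.

Suppose that $S\neq\emptyset$, and let $\sigma\le\delta's$ be its largest size.
Refining the grid by the facets of the $\N$-boxes partitions $R'$ into at most
$(g+2M_\delta)^d$ cuboids. Let $Z$ be one of them, with sides $z_1,\dots,z_d$.
Note that $\vol(Z)/z_k\le\vol(Q)/\ell_k\le\vol(Q)/s$. If some $z_k<2\sigma$, then
$\vol(Z)\le2\delta'\vol(Q)$, and we leave $Z$ empty. Otherwise we place in $Z$
the $\V$-box $B$ of size $\sigma$ with $m_k(B):=\lfloor z_k/\sigma\rfloor-1$. It
satisfies
\[
\sigma^dc(B)\ge\prod_k(z_k-2\sigma)
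\ge\vol(Z)-2\sigma\sum_k\frac{\vol(Z)}{z_k}\ge\vol(Z)-2d\delta'\vol(Q).
\]
Summing over all $Z$, and using~\eqref{eq:fat} and the choice of $\delta'$, we
see that the $\V$-boxes satisfy
\[
\sigma^d\sum_Bc(B)\ge\vol(R')-(g+2M_\delta)^d\cdot2d\delta'\Lambda^d\vol(R)
\ge(1-\eps)\vol(S).
\]
So we can assign each item of $S$ to extent $1-\eps$, by spreading it over the
$\V$-boxes in proportion to their capacities.

Every item that we did not discard is assigned to extent at least $(1-\eps)^d$.
The lemma follows with
$M:=\max_{j<1/\eps}\bigl(M_{\delta_j}+(g+2M_{\delta_j})^d\bigr)$.
\end{proof}

It remains to choose $H$ so that the additive loss $M\tau$ is negligible.

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Let $F(K):=g^dM$, where $g$ and $M$ are the values above for the parameter $K$.
Define $K_0:=0$, $K_{j+1}:=K_j+F(K_j)$, and $C:=K_{1/\eps}$. Number the items of
an optimal packing by non-increasing profit. For some $j<1/\eps$, the items with
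numbers in $(K_j,K_{j+1}]$ have total profit at most $\eps\,\OPT$. Discard them.
Put $K:=K_j$, let $H$ consist of the items with numbers at most $K$, and let $J$
consist of those with numbers larger than $K_{j+1}$. Let $\tau$ be the largest
profit in $J$, or $0$ if $J$ is empty. If $J$ is not empty, then we discarded
$F(K)$ items of profit at least $\tau$ each. Hence
\[
F(K)\,\tau\le\eps\,\OPT .
\]

Apply Lemma~\ref{lem:cut}, and then apply Lemma~\ref{lem:block} to each of the at
most $g^d$ blocks that hold an item. We get a set $\B$ of at most $F(K)\le C$
boxes that fit into the knapsack together with $H$. We also get a fractional
assignment of $J$ with profit at least $(1-\eps)^{d+2}p(J)-\eps\,\OPT$. This
gives i) and iii).

For ii), first replace each $m_k(B)>n$ by $n$. A box that changes still has
capacity at least $n$, which is enough because all weights are at most $1$. Then
replace each $m_k(B)$ by $\lfloor m_k(B)\rfloor_\eps$ and multiply the assignment
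by $(1-\eps)^d$. It remains feasible, and the boxes only shrink. Since
$p(H)+p(J)\ge(1-\eps)\OPT$, the resulting assignment $x$ satisfies
\[
p(H)+p(x)\ge(1-\eps)^{2d+3}\OPT-\eps\,\OPT\ge(1-(2d+4)\eps)\OPT. \qedhere
\]
\end{proof}

\subsection{Computing a packing}

We round the instance, guess $H$, $\B$, and $\tau$ for the rounded instance, and
fill the boxes by a linear program.

\subsubsection{Rounding the items}

A \emph{class} is the set of all items with a given rounded profit. Let
$\bar p_{\max}$ be the largest rounded profit. We ignore the classes whose
rounded profit is below $\eps\bar p_{\max}/n$. Consider any other class, and let
$a_1\le\dots\le a_m$ be its sizes in list order. We increase the size of its
$r$-th item to $a_{\min\{\lceil r\rceil_\eps,m\}}$. The items of the class with
the same value of $\lceil r\rceil_\eps$ form a \emph{type}. So a type $t$ is an
interval of the list, and its items have a common rounded size $\bar s_t$ and a
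common rounded profit $\bar p_t$.

Let $\bar\I$ be this rounded instance, $\overline{\OPT}$ its optimal profit, and
$\T$ its set of types. Sizes only grew and profits only fell. Hence a packing for
$\bar\I$ is also a packing for $\I$, with at least the same profit.

\begin{lemma}\label{lem:types}
We have $|\T|=O_\eps(\log^2n)$ and $\overline{\OPT}\ge(1-3\eps)\OPT$. Given the
search tree, we can compute the interval, size, and profit of every type in total
time $O_\eps(\log^3n)$.
\end{lemma}

\begin{proof}
There are $O(\eps^{-1}\log(n/\eps))$ round numbers between $\eps\bar p_{\max}/n$
and $\bar p_{\max}$, and each class has $O(\eps^{-1}\log n)$ types. We locate the
class of each such round number, and then each type, with $O(1)$ operations of
Lemma~\ref{lem:tree}.

Take an optimal packing for $\I$. Rounding the profits loses at most
$\eps\,\OPT$, and ignoring classes loses at most
$\eps\bar p_{\max}\le\eps\,\OPT$. Suppose that the packing uses $k$ items of some
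remaining class, with sizes $a'_1\le\dots\le a'_k$. Then $a_r\le a'_r$ for all
$r\le k$. Let $e:=\lfloor\eps k\rfloor$. For $r\le k-e$ we have
$\lceil r\rceil_\eps\le r+e\le k$, so the rounded size of the $r$-th item of the
class is at most $a_{r+e}\le a'_{r+e}$. We put this item in the place of the
packed item of size $a'_{r+e}$. In this way each class keeps
$k-e\ge(1-\eps)k$ items.
\end{proof}

\subsubsection{Guessing the boxes}

Apply Lemma~\ref{lem:structure} to $\bar\I$. Items of the same type are
interchangeable, so it suffices to guess
\begin{itemize}
\item the types of the at most $C$ items of $H$, respecting how many items each
type has,
\item the threshold $\tau\in\{0\}\cup\{\bar p_t:t\in\T\}$, and
\item for each of the at most $C$ boxes, its kind, its size
$\sigma_B\in\{\bar s_t:t\in\T\}$, and the round numbers
$m_1(B),\dots,m_d(B)\le n$.
\end{itemize}
There are $(\log n)^{O_{\eps,d}(1)}$ guesses, and we try all of them. We reject a
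guess if $H$ and $\B$ do not fit into the knapsack. This is tested by brute force
(see Appendix~\ref{app}).

\begin{lemma}\label{lem:fit}
Given at most $2C$ cuboids, we can find a packing of all of them into the
knapsack, or decide that none exists, in time $O_{\eps,d}(1)$.
\end{lemma}

\subsubsection{Filling the boxes}

Fix a guess that was not rejected. Let $n_t$ be the number of items of type $t$
outside $H$, and let $\T'$ be the set of types with $n_t>0$ and
$\bar p_t\le\tau$. We introduce a variable $x_{t,B}$ for each $t\in\T'$ and
$B\in\B$ with $\bar s_t\le\sigma_B$. Let $\hat w_{t,B}$ be the weight of an item
of type $t$ in $B$, rounded up to a multiple of $\eps/n$. Consider the linear
program
\begin{alignat*}{3}
(\mathrm{LP})\qquad&\max\quad&\sum_{t,B}\bar p_t\,x_{t,B}&&&\\
&\text{s.t.}&\sum_t\hat w_{t,B}\,x_{t,B}&\le c(B)\qquad&&\forall B\in\B,\\
&&\sum_Bx_{t,B}&\le n_t&&\forall t\in\T',\\
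&&x&\ge0.&&
\end{alignat*}

\begin{lemma}\label{lem:lp}
In time $(\log n)^{O_{\eps,d}(1)}$ we can compute an integral solution of
$(\mathrm{LP})$ whose value is at least the optimum of $(\mathrm{LP})$ minus
$2|\B|\tau$.
\end{lemma}

\begin{proof}
After division by a common power of two, the profits $\bar p_t$ are integers of
at most $2n/\eps^2$. This is because they are round and lie within a factor
$n/\eps$ of each other. Also $c(B)\le n^d$, and $\hat w_{t,B}\le1$ is a multiple
of $\eps/n$. So $(\mathrm{LP})$ has polylogarithmic encoding length. An optimal
vertex can be found in time polynomial in this length~\cite{GLS}.

Add a slack variable to each of the $|\T'|+|\B|$ constraints. At most
$|\T'|+|\B|$ variables are nonzero at the vertex. Let $e_t\ge1$ be the number of
nonzero variables in the constraint of type $t$, including its slack. Then
$\sum_t(e_t-1)\le|\B|$. If $e_t=1$, the nonzero variable equals the integer
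$n_t$. Hence at most $\sum_{t:\,e_t\ge2}e_t\le2|\B|$ of the variables $x_{t,B}$
are fractional. Rounding them down loses at most $\tau$ each.
\end{proof}

For every guess that was not rejected, the set $H$ and this integral solution
describe a feasible packing, by Lemma~\ref{lem:fill}. We keep the guess with the
largest total rounded profit. We call the result, which has polylogarithmic size,
the \emph{implicit solution}.

\begin{lemma}\label{lem:implicit}
Given the types, the implicit solution is computed in time
$(\log n)^{O_{\eps,d}(1)}$. Its rounded profit is at least
$(1-(2d+10)\eps)\OPT$.
\end{lemma}

\begin{proof}
The time bound follows from the number of guesses and from
Lemmas~\ref{lem:fit} and~\ref{lem:lp}. Consider the correct guess, and sum the
assignment $x$ of Lemma~\ref{lem:structure} over the items of each type. Rounding
the weights adds at most $n\cdot\eps/n\le\eps\,c(B)$ to the load of a box $B$. So
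$(1-\eps)x$ is feasible for $(\mathrm{LP})$. By property iii),
Lemma~\ref{lem:lp} loses at most $2\eps\,\overline{\OPT}$. By property iv), the
total rounded profit is therefore at least $(1-(2d+7)\eps)\overline{\OPT}$. Now
apply Lemma~\ref{lem:types}.
\end{proof}

Let $\nu_t$ be the number of items of type $t$ that the implicit solution uses.
We define $\ALG$ to consist of the first $\nu_t$ items of each type $t$. We hand
these items out to $H$ and to the boxes in a fixed order, and we fill each box by
Lemma~\ref{lem:fill} using the rounded sizes. To sort the items of a box it
suffices to sort the types. Hence the explicit packing is obtained in time
$O(|\ALG|)+(\log n)^{O_{\eps,d}(1)}$.

\begin{theorem}\label{thm:static}
For every constant $d$ and every $\eps>0$, a $(1+\eps)$-approximate solution of
the $d$-dimensional hypercube knapsack problem can be computed deterministically
in time $O(n\log(1/\eps))+(\log n)^{O_{\eps,d}(1)}$. In particular, it can be
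computed in time $O(n\log n)+(\log n)^{O_{\eps,d}(1)}$.
\end{theorem}

\begin{proof}
Building the search tree takes time $O(n\log n)$. With
Lemmas~\ref{lem:types} and~\ref{lem:implicit}, this gives the second bound.

For the first bound we find the types without sorting; the order within a type
does not matter here. One scan finds $\bar p_{\max}$. A second scan distributes
the items into classes according to the leading bits of their profits. In a class
with $m$ items, we use linear-time selection~\cite[Section 9.3]{CLRS} to split at
the ranks that are powers of two, from the largest one down. This takes time
$O(m)$ in total. Each resulting part must be split at no more than $1/\eps$
further ranks. Splitting recursively at the middle one of these ranks takes total
time $O(m\log(1/\eps))$.
\end{proof}

\subsection{Dynamic algorithm}

As in~\cite{BDW}, items are inserted and deleted, $n$ is their current number,
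and all queries between two updates must refer to the same solution $\ALG$.

\begin{theorem}\label{thm:dynamic}
For every constant $d$ and every $\eps>0$, there is a deterministic dynamic
algorithm for the $d$-dimensional hypercube knapsack problem with the following
worst-case bounds.
\begin{enumerate}[(i)]
\item Inserting or deleting an item takes time $O(\log n)$.
\item A $(1+\eps)$-estimate of $\OPT$ is returned in time
$(\log n)^{O_{\eps,d}(1)}$.
\item A $(1+\eps)$-approximate solution $\ALG$, with its packing, is returned in
time $O(|\ALG|)+(\log n)^{O_{\eps,d}(1)}$.
\item Whether a given item belongs to $\ALG$ is decided in time
$(\log n)^{O_{\eps,d}(1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
An update changes only the search tree. A query first computes the types and the
implicit solution, by Lemmas~\ref{lem:types} and~\ref{lem:implicit}. This
computation is deterministic and depends only on the list, so all queries between
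two updates see the same $\ALG$.

For (ii), we return the rounded profit of the implicit solution, which lies
between $(1-(2d+10)\eps)\OPT$ and $\OPT$. For (iii), we report the first $\nu_t$
items of each type by Lemma~\ref{lem:tree} and pack them as above. For (iv), we
find the position of the item in the list and check whether it is among the first
$\nu_t$ positions of some type $t$.
\end{proof}

\appendix

\section{Details of Section~\ref{sec:main}}\label{app}

We prove the two standard facts that were postponed.

\begin{proof}[Proof of Lemma~\ref{lem:fill}]
An $\N$-box is a grid of $c(B)$ cubes of side $\sigma_B$, and we put one item
into each cube. For a $\V$-box, we apply the following claim with
$\sigma=\sigma_B$ and $z_k=m_k(B)\sigma_B$.

\emph{Let $z_1,\dots,z_d>0$. Cubes of sizes $\sigma\ge s_1\ge s_2\ge\cdots$ with
$\sum_{i\ge2}s_i^d\le z_1\cdots z_d$ fit into a cuboid with sides
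$z_1+\sigma,\dots,z_d+\sigma$.}

This is clear for $d=1$. For $d>1$, let $D:=z_1\cdots z_{d-1}$ and split the
sequence into layers. Each layer is the longest prefix of the remaining sequence
for which the sum of $s_i^{d-1}$, omitting the first cube of the layer, is at
most $D$. By induction, the bases of the cubes of a layer fit into the base of
the cuboid. We stack the layers. The height $h_j$ of layer $j$ is the size of its
first cube.

For $j\ge2$, take the cubes of layer $j-1$ other than its first one, together
with the first cube of layer $j$. Their bases have total volume more than $D$,
and their sizes are at least $h_j$. So their volume exceeds $Dh_j$. These sets of
cubes are disjoint for different $j$, and none of them contains cube $1$. Hence
$\sum_{j\ge2}h_j\le z_d$. Together with $h_1\le\sigma$, this proves the claim.
The construction scans the sequence once for each dimension.
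\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fit}]
Take any packing and a direction $k$. Process the cuboids by increasing lower
coordinate in direction $k$. Slide each one down until it touches the boundary of
the knapsack or another cuboid, which must have been processed before. Afterwards
each lower coordinate in direction $k$ is the sum of the $k$-th side lengths of
some subset of the cuboids. The other coordinates have not changed, so we can do
this for all directions in turn. Thus it suffices to try at most $2^{2C}$ values
for each of at most $2Cd$ coordinates.
\end{proof}

\end{document}
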